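\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title{Composition of Dyadic Paraproducts by Orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the characterization of bounded
compositions of dyadic paraproducts due to Pott, Reguera, Sawyer and Wick.
All the upper bounds, including the Carleson embedding theorem, come from a
single orthogonality relation.
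\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two unbounded Toeplitz operators on the Hardy space $H^2(\mathbb D)$ can have
a bounded product. For $\varphi,\psi\in H^2(\mathbb D)$, Sarason \cite{Sar}
conjectured that $T_\varphi T_{\overline\psi}$ is bounded exactly when the
Poisson extensions of $|\varphi|^2$ and $|\psi|^2$ have a bounded product.
Nazarov \cite{Naz} showed that this is false. Pott, Reguera, Sawyer and Wick
\cite{PRSW} studied a dyadic model of the question, with paraproducts in place
of Toeplitz operators, and found testing conditions that do decide boundedness.
In this note we derive their characterization, with explicit constants, from
the Pythagorean theorem. The proofs quote no result from the literature.

Write $\cD$ for the dyadic intervals of $\mathbb R$, and $I_-$, $I_+$ for the
left and right halves of $I\in\cD$. The sign $\subset$ allows equality. Put
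\[
h_I^0\equiv h_I\equiv\frac{\one_{I_+}-\one_{I_-}}{\sqrt{|I|}},\qquad
h_I^1\equiv\frac{\one_I}{|I|},\qquad
\avg{f}_I\equiv\langle f,h_I^1\rangle .
\]
Note that
\begin{equation}\label{haar}
\avg{h_J}_K=\pm|J|^{-1/2}\ \text{ if }K\subset J_\pm,
\qquad \avg{h_J}_K=0\ \text{ otherwise.}
\end{equation}

\begin{definition}
A \emph{symbol} is a complex sequence $b=\{b_I\}_{I\in\cD}$. For
$\alpha,\beta\in\{0,1\}$, its \emph{paraproduct} is
\[
\PP_b^{(\alpha,\beta)}f\equiv\sum_{I\in\cD}b_I\langle f,h_I^\beta\rangle h_I^\alpha .
\]
The composition $\PP_b^{(\alpha,\beta)}\PP_d^{(\gamma,\delta)}$ is said to have
\emph{type} $(\alpha,\beta,\gamma,\delta)$.
\end{definition}

The factors may be unbounded, so we identify an operator $T$ with its Haar
matrix $[\langle Th_J,h_K\rangle]_{K,J}$. We write $\|T\|\in[0,\infty]$ for
its norm on $L^2(\mathbb R)$, and unmarked norms of functions are also taken in
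$L^2(\mathbb R)$. Exchanging $\alpha$ and $\beta$ transposes the matrix of a
paraproduct, and transposition preserves norms.

The four theorems below make up the characterization in \cite{PRSW}. The first
two concern the types $(\alpha,0,0,\delta)$. Let
\[
b\circ d\equiv\{b_Id_I\}_{I\in\cD},\qquad
\|a\|_{CM}^2\equiv\sup_{I\in\cD}\frac1{|I|}\sum_{J\subset I}|a_J|^2 .
\]

\begin{theorem}\label{T:simple}
For all symbols $b$ and $d$ we have
$\|\PP_b^{(0,0)}\PP_d^{(0,0)}\|=\|b\circ d\|_{\ell^\infty}$ and
\[
\|b\circ d\|_{CM}\le\|\PP_b^{(0,0)}\PP_d^{(0,1)}\|
=\|\PP_b^{(1,0)}\PP_d^{(0,0)}\|\le2\|b\circ d\|_{CM}.
\]
\end{theorem}

For type $(1,0,0,1)$ the conditions involve the sequences
\[
\widehat S(a)_J\equiv\sum_{I\subsetneq J}a_I\avg{h_J}_I,\qquad
E(a)_J\equiv\frac1{|J|}\sum_{I\subset J}a_I .
\]
These are defined when $\sum_{I\subset J}|a_I|<\infty$ for every $J$, which is
also the condition for the matrix of $\PP_a^{(1,1)}$ to exist.

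\begin{theorem}\label{T:sweep}
Let $a=b\circ d$ be such a sequence. Then
$\PP_b^{(1,0)}\PP_d^{(0,1)}=\PP_a^{(1,1)}$, and
\[
\tfrac14\bigl(\|\widehat S(a)\|_{CM}+\|E(a)\|_{\ell^\infty}\bigr)
\le\|\PP_a^{(1,1)}\|\le4\|\widehat S(a)\|_{CM}+\|E(a)\|_{\ell^\infty}.
\]
\end{theorem}

The main results concern the types $(0,1,\gamma,0)$, where the composition is
no longer a paraproduct. Let $\QQ_I$ be the orthogonal projection onto the
closed span of $\{h_J:J\subset I\}$. For a symbol $a$ put
$\QQ_Ia\equiv\sum_{J\subset I}a_Jh_J$, and set
\[
B(I)\equiv\|\QQ_Ib\|^2=\sum_{J\subset I}|b_J|^2,\qquad
D(I)\equiv\|\QQ_Id\|^2=\sum_{J\subset I}|d_J|^2 .
\]
The test functions $\QQ_I\overline b$ and $\QQ_I\overline d$ are assumed to lie
in $L^2(\mathbb R)$ wherever they occur, as is implicit in \cite{PRSW}.
Remark \ref{R:infinite} removes this assumption.

\begin{theorem}\label{T:positive}
Let $T=\PP_b^{(0,1)}\PP_d^{(1,0)}$. Let $C_1',C_2'\in[0,\infty]$ be the least
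constants such that, for all $I\in\cD$,
\begin{align*}
\|\QQ_I\PP_b^{(0,1)}\PP_d^{(1,0)}\QQ_I\overline d\|&\le C_1'\|\QQ_Id\|,\\
\|\QQ_I\PP_d^{(0,1)}\PP_b^{(1,0)}\QQ_I\overline b\|&\le C_2'\|\QQ_Ib\|,
\end{align*}
and let $C_1,C_2\in[0,\infty]$ be the least constants such that, for all
$I\in\cD$,
\[
\sum_{J\subset I}\frac{|b_J|^2D(J)^2}{|J|^2}\le C_1^2D(I),\qquad
\sum_{J\subset I}\frac{|d_J|^2B(J)^2}{|J|^2}\le C_2^2B(I).
\]
Then
\[
C_j\le C_j'\le\|T\|\le2(C_1+C_2),\qquad j=1,2 .
\]
Thus either pair of conditions characterizes the boundedness of $T$.
\end{theorem}

The last theorem treats type $(0,1,0,0)$ and, by transposition, type
$(0,0,1,0)$.

\begin{theorem}\label{T:singular}
Let $T=\PP_b^{(0,1)}\PP_d^{(0,0)}$. Let $C_1,C_2\in[0,\infty]$ be the least
constants such that, for all $I\in\cD$,
\[
|d_I|\,\|\PP_b^{(0,1)}h_I\|\le C_1,\qquad
\|\QQ_I\PP_d^{(0,0)}\PP_b^{(1,0)}\QQ_I\overline b\|\le C_2\|\QQ_Ib\|,
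\]
or, what is the same,
\begin{equation}\label{sing}
\frac{|d_I|^2}{|I|}\sum_{K\subsetneq I}|b_K|^2\le C_1^2,\qquad
\sum_{J\subset I}\frac{|d_J|^2}{|J|}\bigl(B(J_+)-B(J_-)\bigr)^2\le C_2^2B(I).
\end{equation}
Then
\[
\max\{C_1,C_2\}\le\|T\|\le C_1+2C_2 .
\]
\end{theorem}

In \cite{PRSW} the last two theorems are transplanted to two weight
inequalities on the upper half plane. Theorem \ref{T:positive} is then deduced
from the tree inequality of Arcozzi, Rochberg and Sawyer \cite{ARS}. Theorem
\ref{T:singular} is deduced from a two weight $T1$ theorem modeled on that of
Nazarov, Treil and Volberg \cite{NTV08}, whose proof in turn quotes the weighted
Carleson embedding theorem. The tree inequality is a form of that embedding
theorem, and it has several proofs: by maximal functions \cite{ARS07}, by
Bellman functions \cite{NTV99,AHMV}, by monotonicity \cite{ACLM}, and by
Schur's test (see the account in \cite{PP}). The shortest we know is the
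one-parameter case of the recent $TT^*$ argument of Paparizos and
Psaromiligkos \cite{PP}. It bounds a Gram matrix and its triangular half in
terms of each other, absorbs one side on a finite tree, and passes to the limit.

Here the embedding theorem and the $T1$ theorem are replaced by one observation
used twice. Functions adapted to nested sets become orthogonal once their means
are subtracted. The means that were subtracted are \emph{themselves}
restrictions of an orthogonal family of the same kind, on a space with one extra
point for each dyadic interval. The argument estimates finite sums directly,
with no auxiliary operator, induction on scales, absorption or truncation.

Two ingredients have clear precedents. Splitting a function into a weighted
Haar function and a multiple of an indicator is a device of \cite{NTV99}, and
the same two pieces appear in the $T1$ argument of \cite{PRSW}. Also, the
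measure of our enlarged sets is the denominator $v+A$ of the Bellman function
$F-f^2/(v+A)$ of \cite{NTV99}; see also \cite{AHMV,CT}. The step we have not
found elsewhere is to realize $v+A$ as the measure of a set, which turns the
embedding theorem into a case of orthogonality.

Section \ref{S:orth} contains the orthogonality argument. Theorems
\ref{T:simple} and \ref{T:sweep} are proved in Section \ref{S:single}. Theorems
\ref{T:positive} and \ref{T:singular} are proved in Section \ref{S:tree}, which
is independent of Section \ref{S:single}.

\section{Orthogonality}\label{S:orth}

Let $(X,\mu)$ be a measure space, and let $\{X_I\}_{I\in\cD}$ be sets of finite
measure that are \emph{nested}:
\[
X_J\subset X_I\ \text{ if }J\subset I,\qquad
X_I\cap X_J=\emptyset\ \text{ if }I\cap J=\emptyset .
\]
Call a family $\{\varphi_I\}_{I\in\cD}$ in $L^2(\mu)$ \emph{adapted} if each
$\varphi_I$ vanishes off $X_I$ and is constant on every $X_J$ with
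$J\subsetneq I$. Subtracting the mean over $X_I$ gives
\begin{equation}\label{mean}
\varphi_I^\circ\equiv\varphi_I-\Bigl(\int\varphi_I\,d\mu\Bigr)\frac{\one_{X_I}}{\mu(X_I)} .
\end{equation}
We read $\one_{X_I}/\mu(X_I)$ as $0$ when $\mu(X_I)=0$. From now on
$x=\{x_I\}_{I\in\cD}$ is a finitely supported complex sequence.

\begin{lemma}\label{L:orth}
If $\{\varphi_I\}$ is adapted, then
\[
\Bigl\|\sum_Ix_I\varphi_I^\circ\Bigr\|_{L^2(\mu)}
\le\sup_I\|\varphi_I\|_{L^2(\mu)}\,\|x\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}
The function $\varphi_J^\circ$ vanishes off $X_J$ and has integral zero. If
$J\subsetneq I$ or $I\cap J=\emptyset$, then $\varphi_I^\circ$ is constant on
$X_J$. Hence the functions $\varphi_I^\circ$ are pairwise orthogonal.
Subtracting the mean does not increase the $L^2$ norm, so the Pythagorean
theorem gives the claim.
\end{proof}

The next lemma is the weighted Carleson embedding theorem, in dual form.

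\begin{lemma}\label{L:embed}
If $\sum_{J\subset I}|s_J|^2\le C^2\mu(X_I)$ for all $I\in\cD$, then
\[
\Bigl\|\sum_Ix_Is_I\frac{\one_{X_I}}{\mu(X_I)}\Bigr\|_{L^2(\mu)}\le2C\|x\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}
By scaling we may take $C=1$. For each $I$ adjoin to $X$ a new point $p_I$ of
mass $|s_I|^2$, and call the extended measure $\nu$. The sets
$Y_I\equiv X_I\cup\{p_J:J\subset I\}$ are nested, and the hypothesis says that
\[
\nu(Y_I)=t_I\,\mu(X_I)\qquad\text{with }1\le t_I\le2 .
\]
Let $\psi_I\equiv\one_{\{p_I\}}/\overline{s_I}$, with $\psi_I\equiv0$ if
$s_I=0$. This family is adapted to $\{Y_I\}$, because $\psi_I$ vanishes on
$Y_J$ for $J\subsetneq I$. Moreover $\|\psi_I\|_{L^2(\nu)}\le1$ and
$\int\psi_I\,d\nu=s_I$. Since $\psi_I$ vanishes on $X$, formula \eqref{mean}
for $\nu$ and $Y_I$ gives
\[
s_I\frac{\one_{X_I}}{\mu(X_I)}=-t_I\psi_I^\circ\qquad\text{on }X .
\]
The sum to be estimated is therefore the restriction to $X$ of
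$-\sum_It_Ix_I\psi_I^\circ$. By Lemma \ref{L:orth}, this function has norm at
most $2\|x\|_{\ell^2}$ in $L^2(\nu)$.
\end{proof}

\section{Single Paraproducts}\label{S:single}

Orthonormality of the Haar functions gives
\begin{equation}\label{collapse}
\PP_b^{(\alpha,0)}\PP_d^{(0,\delta)}=\PP_{b\circ d}^{(\alpha,\delta)},
\end{equation}
so in this section we need only estimate one paraproduct, with symbol
$a=b\circ d$.

\begin{proof}[Proof of Theorem \ref{T:simple}]
The matrix of $\PP_a^{(0,0)}$ is diagonal with entries $a_I$. By
\eqref{collapse}, it remains to show that
\begin{equation}\label{para}
\|a\|_{CM}\le\|\PP_a^{(0,1)}\|=\|\PP_a^{(1,0)}\|\le2\|a\|_{CM}.
\end{equation}
The equality is transposition. The upper bound is Lemma \ref{L:embed} for
Lebesgue measure, with $X_I=I$ and $s_I=a_I$. For the lower bound, note that
$\QQ_I\PP_a^{(0,1)}\one_I=\QQ_Ia$ and $\|\one_I\|^2=|I|$.
\end{proof}

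\subsection{The Pott--Smith Decomposition}

As in \cite{PRSW}, we reduce $\PP_a^{(1,1)}$ to the other three paraproducts by
an identity of Pott and Smith \cite{PS}, which we read off from the matrix.

\begin{proof}[Proof of Theorem \ref{T:sweep}]
Write $P=\PP_a^{(1,1)}$, $S=\widehat S(a)$ and $E=E(a)$. The matrix
\[
\langle Ph_J,h_K\rangle=\sum_Ia_I\avg{h_J}_I\avg{h_K}_I
\]
is symmetric. By \eqref{haar}, its entry is $0$ if $J\cap K=\emptyset$, is
$\avg{h_K}_JS_J$ if $J\subsetneq K$, and is
$e_J\equiv|J|^{-1}\sum_{I\subsetneq J}a_I$ if $J=K$. In other words,
\[
P=\PP_S^{(1,0)}+\PP_S^{(0,1)}+\PP_e^{(0,0)}.
\]
Splitting the sums that define $e_J$ and $S_J$ between the two halves of $J$,
we also find
\begin{equation}\label{halves}
e_J=\tfrac12(E_{J_+}+E_{J_-}),\qquad
|J|^{-1/2}S_J=\tfrac12(E_{J_+}-E_{J_-}).
\end{equation}
Thus $\|e\|_{\ell^\infty}\le\|E\|_{\ell^\infty}$, and \eqref{para} gives the
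upper bound.

Conversely, the diagonal entries give $\|e\|_{\ell^\infty}\le\|P\|$. If $K$ is
the parent of $I$, then $|\langle Ph_K,h_J\rangle|=(2|I|)^{-1/2}|S_J|$ for all
$J\subset I$. Hence $\|S\|_{CM}\le\sqrt2\,\|P\|$. By \eqref{halves},
\[
\|E\|_{\ell^\infty}\le\|e\|_{\ell^\infty}+\|S\|_{CM}\le(1+\sqrt2)\|P\|.
\]
The lower bound follows, since $1+2\sqrt2<4$.
\end{proof}

\section{Passage to the Tree}\label{S:tree}

For the remaining types we apply Section \ref{S:orth} with
\[
X=\cD,\qquad\mu(\{K\})=|b_K|^2,\qquad X_I=\{K\in\cD:K\subset I\},
\]
so that $\mu(X_I)=B(I)$. The matrix of $T=\PP_b^{(0,1)}\PP_d^{(\gamma,0)}$ is
\begin{equation}\label{matrix}
\langle Th_J,h_K\rangle=b_Kd_J\avg{h_J^\gamma}_K ,
\end{equation}
and its transpose is the matrix of $\PP_d^{(0,\gamma)}\PP_b^{(1,0)}$.

\subsection{Type (0,\,1,\,1,\,0) Compositions}

\begin{proof}[Proof of Theorem \ref{T:positive}]
The entries \eqref{matrix} are $b_Kd_J|J\cap K|/(|J||K|)$. For $K\subset I$,
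keeping only the terms with $J\subset K$ gives
\[
|\langle T\QQ_I\overline d,h_K\rangle|
=|b_K|\sum_{J\subset I}|d_J|^2\frac{|J\cap K|}{|J||K|}\ge\frac{|b_K|D(K)}{|K|}.
\]
Squaring and summing over $K\subset I$ shows that $C_1\le C_1'$, and clearly
$C_1'\le\|T\|$. Exchanging $b$ and $d$ transposes $T$, so also
$C_2\le C_2'\le\|T\|$.

For the upper bound, let $L_{b,d}$ be the matrix whose $(K,J)$ entry is
$|b_Kd_J|/|J|$ if $K\subset J$, and $0$ otherwise. The moduli of the entries of
$T$ are dominated by the entries of $L_{b,d}+L_{d,b}^{\,t}$. Hence
$\|T\|\le\|L_{b,d}\|+\|L_{d,b}\|$. With $s_J\equiv|d_J|B(J)/|J|$ we have
\[
\|L_{b,d}\,x\|_{\ell^2}
=\Bigl\|\sum_Jx_Js_J\frac{\one_{X_J}}{\mu(X_J)}\Bigr\|_{L^2(\mu)},
\]
and the condition defining $C_2$ reads
$\sum_{J\subset I}s_J^2\le C_2^2\mu(X_I)$. Lemma \ref{L:embed} gives
$\|L_{b,d}\|\le2C_2$. By symmetry, $\|L_{d,b}\|\le2C_1$.
\end{proof}

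\subsection{Type (0,\,1,\,0,\,0) Compositions}

\begin{proof}[Proof of Theorem \ref{T:singular}]
Define $\varphi_J(K)\equiv d_J\avg{h_J}_K$. By \eqref{haar},
\[
\varphi_J=\frac{d_J}{\sqrt{|J|}}\bigl(\one_{X_{J_+}}-\one_{X_{J_-}}\bigr),\qquad
s_J\equiv\int\varphi_J\,d\mu=\frac{d_J}{\sqrt{|J|}}\bigl(B(J_+)-B(J_-)\bigr).
\]
So $\{\varphi_J\}$ is adapted, and the conditions \eqref{sing} read
\[
\|\varphi_I\|_{L^2(\mu)}\le C_1,\qquad
\sum_{J\subset I}|s_J|^2\le C_2^2\mu(X_I).
\]
The entries \eqref{matrix} are $b_K\varphi_J(K)$. Therefore
\[
|d_I|\,\|\PP_b^{(0,1)}h_I\|=\|Th_I\|=\|\varphi_I\|_{L^2(\mu)},\qquad
\QQ_IT^t\QQ_I\overline b=\sum_{J\subset I}s_Jh_J .
\]
These identities show that the two forms of the testing conditions agree, and
that $C_1,C_2\le\|T\|$.

For the upper bound, let $f=\sum_Jx_Jh_J$. By \eqref{mean} and Lemmas
\ref{L:orth} and \ref{L:embed},
\begin{align*}
\|Tf\|=\Bigl\|\sum_Jx_J\varphi_J\Bigr\|_{L^2(\mu)}
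&\le\Bigl\|\sum_Jx_J\varphi_J^\circ\Bigr\|_{L^2(\mu)}
+\Bigl\|\sum_Jx_Js_J\frac{\one_{X_J}}{\mu(X_J)}\Bigr\|_{L^2(\mu)}\\
&\le(C_1+2C_2)\|f\| .\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{R:infinite}
Suppose that $B(J)=\infty$ for some $J$. By \eqref{matrix}, $\|Th_J\|=\infty$
unless $d_J=0$. So for arbitrary symbols one adds the necessary condition that
$d_J=0$ whenever $B(J)=\infty$. In Theorem \ref{T:positive} one also adds this
condition with $b$ and $d$ exchanged. Each testing inequality is then imposed
only where its test function lies in $L^2(\mathbb R)$. The proofs are
unchanged: the columns with $B(J)=\infty$ vanish, and both lemmas hold with the
same proofs for the collection $\{J:B(J)<\infty\}$, which is closed under
taking dyadic subintervals.
\end{remark}

\section{Conclusion}

Section \ref{S:orth} uses only that two dyadic intervals are nested or
disjoint, so it applies as written to dyadic cubes and to arbitrary trees. It
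also loses nothing in the embedding theorem, since the constant $2$ in Lemma
\ref{L:embed} is known to be optimal (see, for example, \cite{PP}). We do not
claim that the constants in Theorems \ref{T:sweep}--\ref{T:singular} are
optimal. Compositions of type $(0,1,0,1)$ are the subject of a conjecture in
\cite{PRSW}, and are not treated here.

\end{document}
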